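\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
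\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Random products without independence]{The theorems of Kesten and Guivarc'h--Raugi without independence, with applications to Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every finitely generated non-amenable group, the return probabilities of a random product decay exponentially as soon as each factor, conditioned on all the others, has a definite chance of being any given generator. No independence, Markov property, mixing or stationarity is assumed. Under the analogous hypothesis we obtain exponential gaps between the singular values of random matrix products. As a consequence, the pressure gap for non-amenable group extensions and the simplicity of the Lyapunov spectrum for Zariski dense matrices hold for all absolutely summable interactions, including long range models at low temperature.
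\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $G$ be either a countable group $\Gamma$ or the general linear group $\GL_d(\R)$, $d\ge 2$, and let $\mu$ be a Borel probability measure on $G$. Given random elements $X_1, X_2,\ldots$ of $G$, we write
$$ g_n := X_1\cdots X_n \quad\text{if } G=\Gamma, \qquad A_n := X_n\cdots X_1 \quad\text{if } G=\GL_d(\R). $$
When the factors are independent with law $\mu$, two classical results say that these products rarely cancel, unless there is an algebraic reason for it.

The first is the criterion of H. Kesten~\cite{Kesten}. If $\mu$ is symmetric and its support generates $\Gamma$, then the return probabilities $\Pp\{g_n=e\}$ decay exponentially if and only if $\Gamma$ is non-amenable.

The second concerns the singular values $s_1(A_n)\ge\cdots\ge s_d(A_n)$ and their exponential growth rates, the Lyapunov exponents $\lambda_1\ge\cdots\ge\lambda_d$. The measure $\mu$ is called \emph{strongly irreducible} if its support preserves no finite union of nonzero proper subspaces of $\R^d$. It is called \emph{proximal} if the semigroup generated by its support contains a matrix having a simple eigenvalue of modulus larger than all the others. Building on the work of H. Furstenberg~\cite{Furstenberg}, Y. Guivarc'h and A. Raugi~\cite{GR} proved that $\lambda_1>\lambda_2$ under these two assumptions and a moment condition. Exponential estimates are due to \'E. Le Page~\cite{LePage} and Y. Guivarc'h~\cite{Guivarch}. By a theorem of I. Goldsheid and G. Margulis~\cite{GM}, all the exponents are distinct when the semigroup is Zariski dense in $\SL_d(\R)$.

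Both results have been extended to several classes of dependent factors. M. Stadlbauer~\cite{Stadlbauer} generalized Kesten's criterion to group extensions of Markov shifts with a H\"older potential; see also J. Jaerisch~\cite{Jaerisch}, R. Coulon, F. Dal'Bo, A. Sambusetti~\cite{CDS}, R. Dougall~\cite{Dougall} and R. Sharp~\cite{Sharp}. The exponential growth of matrix products was obtained for stationary Markov chains by A. Virtser~\cite{Virtser} and G. Royer~\cite{Royer}, and F. Ledrappier~\cite{Ledrappier} found a criterion for general stationary sequences. Without stationarity, it was established by I. Goldsheid~\cite{Goldsheid} for Markov chains and by A. Gorodetski and V. Kleptsyn~\cite{GK} for independent factors. The simplicity criteria of C. Bonatti, M. Viana~\cite{BV}, A. Avila, M. Viana~\cite{AV07} and U. Bader, A. Furman~\cite{BF} assume a product structure, or another form of weak independence between the past and the future.

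These hypotheses leave out many of the Gibbs measures of statistical mechanics. The standard example is the model of F. Dyson~\cite{Dyson}, whose pair interaction decays like $\abs{i-j}^{-\alpha}$ with $1<\alpha<2$. The energy of interaction between two half-lines is unbounded and there is a phase transition. At low temperature, the conditional law of a spin given the past need not even be continuous~\cite{BEEL}. To our knowledge it has remained open whether the two classical results hold for general Gibbs measures. We show that they do, and that the following property is all that is needed.

\begin{definition}\label{def fe}
Let $I\subset\Z$ be an interval and let $\Pp$ be a probability measure on $G^I$, regarded as the law of a sequence $\{X_j\}_{j\in I}$. Denote by $R_j\Pp$ the law obtained by replacing $X_j$ with an independent element of law $\mu$. Given $\delta\in(0,1]$, we say that $\Pp$ has \emph{$(\delta,\mu)$-finite energy} if $\Pp\ge\delta\,R_j\Pp$ for all $j\in I$, that is, if almost surely
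\begin{equation}\label{fe}
\Pp\left[\,X_j\in\cdot \mid X_i,\ i\ne j\,\right]\ \ge\ \delta\,\mu .
\end{equation}
We say that $\Pp$ is \emph{$\mu$-tolerant} if $R_j\Pp\ll\Pp$ for all $j\in I$.
\end{definition}

The terminology is borrowed from percolation theory~\cite{NS}. Binary sequences of finite energy are also known as strong Santha--Vazirani sources, see~\cite{GP}.

Consider an interaction $\Phi$ on a countable set of sites, with a priori measure $\mu$, which is absolutely summable in the sense that
$$ b:=\sup_x\sum_{\Lambda\ni x}\norm{\Phi_\Lambda}_\infty<\infty $$
(see~\cite{Georgii}). Under any of its Gibbs measures, the conditional law of one spin given the others has density at least $e^{-2b}$ with respect to $\mu$. Hence the spins along any sequence of distinct sites have $(e^{-2b},\mu)$-finite energy. This covers the Dyson model at all temperatures, as well as the spins on a line in a critical Ising model.

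Our first result extends Kesten's theorem to this setting. If $S\subset \Gamma$ is a finite generating set, $\abs{g}$ denotes the word length relative to $S\cup S^{-1}$.

\begin{theorem}\label{kesten intro}
Let $\Gamma$ be a non-amenable group, generated as a semigroup by a finite set $S$, and let $\mu$ be the uniform measure on $S$. For every $\delta>0$ there are $C<\infty$ and $c>0$ such that for all $n\in\N$ and all laws $\Pp$ on $\Gamma^n$ with $(\delta,\mu)$-finite energy,
$$ \sup_{g\in\Gamma}\Pp\{g_n=g\}\le C e^{-cn} \qquad\text{and}\qquad \Pp\{\abs{g_n}\le cn\}\le Ce^{-cn}. $$
\end{theorem}

By Kesten's criterion, for symmetric $S$ this property characterizes non-amenability.

\begin{remark}
Finite energy allows correlations that are designed to produce cancellation. For any nonempty set $T\subset S^n$, the law proportional to $e^{-\dist(\cdot,T)}$, where $\dist$ is the Hamming distance, has $(e^{-1},\mu)$-finite energy. Take $\Gamma=\Z$, $S=\{-1,0,1\}$, and let $T$ be the set of words with sum zero. There are at most $\abs{T}$ words with sum $j$, and they lie at distance at least $\abs{j}/2$ from $T$. The return probability is therefore at least $1/5$ for every $n$. Thus a sequence of finite energy need not contain an independent part to which the classical theory could be applied.
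\end{remark}

\begin{remark}\label{one sided}
It is not enough to condition on the past in~\eqref{fe}. On the free group with generators $a^{\pm1},b^{\pm1}$, let $X_{n+1}$ be uniform if $g_n=e$. Otherwise let it be the letter that shortens $g_n$ with probability $7/10$, and each other letter with probability $1/10$. Then $\{g_n\}$ is a positive recurrent Markov chain. Passing to its stationary version, and embedding the free group in $\SL_2(\Z)$, we see that Theorems~\ref{stationary intro} and~\ref{matrices intro} below also fail under the one-sided assumption.
\end{remark}

We next state the consequence for group extensions. Let $(\Sigma,\sigma)$ be the one-sided edge shift of a finite directed graph, assumed topologically mixing, and let $\psi$ assign an element of $\Gamma$ to each edge. For a continuous potential $\varphi\colon\Sigma\to\R$, denote by $S_n\varphi$ its Birkhoff sums and by $P(\varphi)$ its pressure. The Gurevi\v{c} pressure of the extension $(x,g)\mapsto(\sigma x,g\,\psi(x_1))$ is
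$$ P(\varphi,\psi):=\limsup_{n\to\infty}\frac1n\log\sum_{\substack{\sigma^nx=x\\ \psi(x_1)\cdots\psi(x_n)=e}}e^{S_n\varphi(x)} . $$
We say that $\varphi$ has \emph{bounded local energy} if for every $\ell\in\N$,
$$ b_\ell:=\sup\,\abs{S_n\varphi(x)-S_n\varphi(y)}<\infty , $$
where the supremum is over all $n$ and all $x,y\in\Sigma$ that agree outside some block of $\ell$ consecutive coordinates. This holds for H\"older potentials, and more generally for those with Bowen's property. It also holds for the potential $\varphi=\sum_{\min\Lambda=1}\Phi_\Lambda$ of any translation invariant, absolutely summable interaction, with $b_\ell\le 2b\ell$.

\begin{theorem}\label{pressure intro}
If $\Gamma$ is non-amenable, the extension is topologically transitive and $\varphi$ has bounded local energy, then $P(\varphi,\psi)<P(\varphi)$.
\end{theorem}

\begin{remark}
For H\"older potentials this is due to Stadlbauer~\cite{Stadlbauer}, who also treats countable alphabets. Our hypothesis is not a modulus of continuity. It holds for Dyson potentials, whose $n$-th variation is of order $n^{1-\alpha}$ with $\alpha$ arbitrarily close to $1$. On the other hand, the conclusion can fail for variations of order $1/n$, as a potential of F. Hofbauer~\cite{Hofbauer} shows.

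Indeed, on the full shift over a generating set $S\ni e$, let $j=j(x)$ be the number of initial letters of $x$ equal to $e$. Put $\varphi=-\log(2\abs{S})$ if $j=0$ and $\varphi=-2\log(1+1/j)$ otherwise. The blocks $e^js$, with $j\ge0$ and $s\ne e$, have total weight at most $\pi^2/12<1$, so $P(\varphi)=0$. The fixed point $eee\ldots$ alone gives $P(\varphi,\psi)=0$.
\end{remark}

For stationary sequences, the qualitative statements require no uniformity, and no ergodicity either.

\begin{theorem}\label{stationary intro}
Let $\Pp$ be a shift invariant, $\mu$-tolerant law on $G^\Z$.
\begin{enumerate}
\item If $G=\Gamma$ and $\mu$ are as in Theorem~\ref{kesten intro} and $X_1$ takes finitely many values, then $\lim\frac1n\abs{g_n}>0$ almost surely.
\item If $G=\GL_d(\R)$, $\mu$ is strongly irreducible and proximal, and $\log\norm{X_1^{\pm1}}$ are integrable, then $\lambda_1>\lambda_2$ almost surely.
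\end{enumerate}
\end{theorem}

In dimension two, item (2) follows rather directly from Ledrappier's criterion. We use the general case to obtain estimates that are uniform over all laws of finite energy. For lines $x=\R v$ and $y=\R v'$ spanned by unit vectors, put $\dist(x,y):=\norm{v\wedge v'}$.

\begin{theorem}\label{matrices intro}
Let $\Kcal\subset\GL_d(\R)$ be compact, let $\mu\in\Prob(\Kcal)$ be strongly irreducible and proximal, and let $\delta>0$. There are $C<\infty$ and $c,t>0$ such that the following hold for all $n\in\N$ and all laws $\Pp$ on $\Kcal^n$ with $(\delta,\mu)$-finite energy.
\begin{enumerate}
\item $\EE\,[\dist(A_nx,A_ny)^t]\le Ce^{-cn}\dist(x,y)^t$ for all lines $x,y$.
\item $\Pp\{s_1(A_n)\le e^{cn}s_2(A_n)\}\le Ce^{-cn}$.
\item $\Pp\{\norm{A_nv}\le\epsilon\,\norm{A_n}\}\le C\epsilon^{c}$ for all unit vectors $v$ and all $\epsilon>0$.
\end{enumerate}
\end{theorem}

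\begin{corollary}\label{zariski intro}
Assume that $\mu\in\Prob(\SL_d(\R))$ has compact support, which generates a Zariski dense semigroup. Let $X_1,X_2,\ldots$ be the spins, along a sequence of distinct sites, of any Gibbs measure of an absolutely summable interaction with a priori measure $\mu$. Then
$$ \Pp\left\{ s_i(A_n)\le e^{cn}s_{i+1}(A_n)\ \text{ for some } i<d \right\}\le Ce^{-cn}, $$
where $C<\infty$ and $c>0$ depend only on $\mu$ and $b$. If the sequence is stationary, then $\lambda_i-\lambda_{i+1}\ge c$ for all $i<d$.
\end{corollary}

\begin{remark}
The constants in our results come from compactness arguments and are not explicit. Moreover, the measure $\mu$ in~\eqref{fe} is the same at every site, so Theorem~\ref{matrices intro} complements the results of~\cite{Goldsheid,GK} rather than containing them.
\end{remark}

Section~\ref{returns} contains an abstract estimate for random paths in a labeled graph, from which Theorems~\ref{kesten intro} and~\ref{pressure intro} follow. Stationary sequences are treated in Section~\ref{stationary}. In Section~\ref{matrices} we deduce Theorem~\ref{matrices intro} and its corollary from the stationary case.

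\section{Return probabilities for paths of finite energy}\label{returns}

Consider a directed graph with finitely many vertices and a countable set $E$ of edges, together with a labeling $\psi\colon E\to\Gamma$. The label $\psi(w)$ of a path $w$ is the product of the labels of its edges, from left to right, and $\abs{w}$ is its length. Vertices are paths of length zero. Two paths are \emph{parallel}, written $w\parallel w'$, if they have the same origin, end and length.

We fix a finite set $E_0\subset E$ and call a path with all its edges in $E_0$ a \emph{core path}. We assume the following.
\begin{enumerate}
\item[(H1)] There is $m\ge1$ such that every vertex is joined to every vertex by a core path of length $m$.
\item[(H2)] For all vertices $a,a'$ and all $\gamma\in\Gamma$, some core path from $a$ to $a'$ has label $\gamma$.
\end{enumerate}

\begin{definition}
Let $1\ge\delta_1\ge\delta_2\ge\cdots$ be positive numbers. A probability measure $\Pp$ on the paths of length $n$ has \emph{finite energy with constants $\{\delta_\ell\}$} if
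\begin{equation}\label{block fe}
\Pp(puq)\ \ge\ \delta_{\abs{u}}\sum_{u'\parallel u}\Pp(pu'q)
\end{equation}
whenever $puq$ is a path of length $n$ and $u$ is a core path of positive length.
\end{definition}

Non-amenability enters through boundary actions. A compact Hausdorff $\Gamma$-space $B$ is a \emph{boundary} if the weak$^\ast$ closure of every $\Gamma$-orbit in $\Prob(B)$ contains all Dirac measures. By a theorem of Furstenberg, every non-amenable group has a boundary with more than one point, see~\cite[Chapter III]{Glasner}.

\begin{lemma}\label{boundary lemma}
If $\Gamma$ is non-amenable, there are a commutator $\tau=\alpha\beta\alpha^{-1}\beta^{-1}$ and a set $Y\subset\Gamma$ with the following properties.
\begin{enumerate}
\item $\tau Y\cap Y=\emptyset$.
\item For every $\epsilon>0$ there is a finite set $F\subset\Gamma$ such that every probability measure on $\Gamma$ gives mass greater than $1-\epsilon$ to one of the sets $\gamma Y$, $\gamma\in F$.
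\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a boundary with more than one point. It carries no invariant probability measure, so $\Gamma$ does not act on it through an abelian group. Hence some commutator $\tau$ moves a point, and there is a nonempty open set $U\subset B$ with $\tau U\cap U=\emptyset$.

The sets $\{\nu\colon\nu(\gamma U)>1-\epsilon\}$, $\gamma\in\Gamma$, are open in $\Prob(B)$, and they cover it because $B$ is a boundary. Let $F$ index a finite subcover. Fix $x_0\in B$ and put $Y:=\{g\in\Gamma\colon gx_0\in U\}$. Then (1) is clear, and (2) follows by pushing measures forward under $g\mapsto gx_0$.
\end{proof}

\begin{theorem}\label{abstract kesten}
Assume that $\Gamma$ is non-amenable and that (H1) and (H2) hold. Given $\{\delta_\ell\}$, there are $r\in\N$ and $\kappa\in(0,1)$ such that for all $n$ and every law $\Pp$ on the paths of length $n$ having finite energy with these constants,
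$$ \Big(\sum_{g\in\Gamma}\Pp\{\psi=g\}^2\Big)^{1/2}\le(1-\kappa)^{\lfloor n/r\rfloor}. $$
\end{theorem}

As in~\cite{Stadlbauer,CDS}, the gain comes from the triangle inequality in $\ell^2(\Gamma)$. We do not construct almost invariant vectors, however. We only know that certain vectors are comparable, and Lemma~\ref{boundary lemma} makes this sufficient.

\begin{proof}
Let $\alpha,\beta,\tau,Y$ be given by Lemma~\ref{boundary lemma} and fix a vertex $o$. By (H2) there are core loops at $o$ with labels $\alpha$ and $\beta$. Concatenating them in the two possible orders, we get parallel core loops $u,u'$ with
$$ \psi(u)=\tau\,\psi(u'). $$
Put $\theta:=\delta_{\abs{u}}$ and $\eta:=\theta^4/8$, and let $F$ be the finite set corresponding to $\epsilon=\eta^2$. For each vertex $a$ and each $\gamma\in F$ choose a core path $v(a,\gamma)$ from $a$ to $o$ with label $\gamma$. Define
$$ r:=\max_{a,\gamma}\,\abs{v(a,\gamma)}+\abs{u}+m,\qquad \kappa:=\eta\,\delta_r . $$

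The group acts isometrically on $\ell^2(\Gamma)$ by $(\gamma h)(g)=h(\gamma^{-1}g)$. For a path $p$ with $\abs{p}\le n$, let $\Pp[p]$ be the probability that the random path begins with $p$, and let
$$ h_p(g):=\sum_{q\colon\psi(q)=g}\Pp(pq), $$
where $q$ runs over the continuations of $p$ to length $n$. Thus $h_p\ge0$ has total mass $\Pp[p]$, and
\begin{equation}\label{decomposition}
h_p=\sum_{\abs{w}=j}\psi(w)\,h_{pw}\qquad\text{for } 0\le j\le n-\abs{p},
\end{equation}
the sum being over the paths $w$ that start at the end of $p$. Let $a_k$ be the smallest number such that $\norm{h_p}_2\le a_k\,\Pp[p]$ for all $p$ of length $k$. By~\eqref{decomposition} we have $a_0\le a_1\le\cdots\le a_n=1$.

\begin{lemma}\label{contraction lemma}
If $k+r\le n$, then $a_k\le(1-\kappa)\,a_{k+r}$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Write $\bar a:=a_{k+r}$ and fix a path $p$ of length $k$ with $\Pp[p]>0$. Let $\xi:=h_p/\norm{h_p}_2$. Since $\xi^2$ is a probability measure on $\Gamma$, there is $\gamma\in F$ such that
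\begin{equation}\label{concentration}
\norm{\ind_{\Gamma\setminus Y}\cdot\gamma^{-1}\xi}_2\le\eta .
\end{equation}
Let $v:=v(a,\gamma)$, where $a$ is the end of $p$.

We first check that
\begin{equation}\label{lower bound}
\Pp[pw]\ge\delta_r\,\Pp[p]\qquad\text{for } w\in\{vu,\,vu'\}.
\end{equation}
For each vertex $a'$ choose a core path $q_{a'}$ of length $m$ from $o$ to $a'$. The core path $wq_{a'}$ has length at most $r$. Summing~\eqref{block fe} over all continuations gives
$$ \Pp[pwq_{a'}]\ge\delta_r\sum_{w'\parallel wq_{a'}}\Pp[pw'], $$
and summing this over $a'$ gives~\eqref{lower bound}.

Consider now the vectors
$$ \zeta:=\frac{\psi(u)\,h_{pvu}}{\Pp[pvu]}\qquad\text{and}\qquad \zeta':=\frac{\psi(u')\,h_{pvu'}}{\Pp[pvu']}, $$
both of norm at most $\bar a$. By~\eqref{block fe}, $h_{pvu}\ge\theta\,h_{pvu'}$ pointwise and $\Pp[pvu']\ge\theta\,\Pp[pvu]$. Therefore $\zeta\ge\theta^2\,\tau\zeta'$ pointwise. As $Y$ and $\tau Y$ are disjoint,
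$$ \bar a^2\ \ge\ \norm{\ind_Y\zeta}_2^2+\norm{\ind_{\tau Y}\zeta}_2^2\ \ge\ \norm{\ind_Y\zeta}_2^2+\theta^4\,\norm{\ind_Y\zeta'}_2^2 . $$
Since $(1+y)^{-1/2}\le1-y/4$ for $y\in[0,1]$, one of the numbers $\norm{\ind_Y\zeta}_2$ and $\norm{\ind_Y\zeta'}_2$ is at most $(1-2\eta)\bar a$. By~\eqref{concentration}, the inner product of the corresponding vector with $\gamma^{-1}\xi$ is at most $(1-\eta)\bar a$. Recalling that $\psi(v)=\gamma$, we have found $w_0\in\{vu,vu'\}$ with
$$ \langle\xi,\psi(w_0)\,h_{pw_0}\rangle\le(1-\eta)\,\bar a\,\Pp[pw_0]. $$

Every other path $w$ of the same length satisfies $\langle\xi,\psi(w)h_{pw}\rangle\le\bar a\,\Pp[pw]$. Pairing~\eqref{decomposition} with $\xi$ and using~\eqref{lower bound}, we conclude that
$$ \norm{h_p}_2\le\bar a\,\big(\Pp[p]-\eta\,\Pp[pw_0]\big)\le(1-\kappa)\,\bar a\,\Pp[p], $$
as claimed.
\end{proof}

Iterating the lemma gives $a_0\le(1-\kappa)^{\lfloor n/r\rfloor}$. The law of $\psi$ is the sum of the vectors $h_p$ over the paths of length zero, so its norm is at most $a_0$. The theorem follows.
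\end{proof}

\begin{proof}[Proof of Theorem~\ref{kesten intro}]
Take the graph with one vertex, $E=\Gamma$ and $E_0=S$, each edge being its own label. Conditions (H1) and (H2) hold. Applying~\eqref{fe} successively at the sites occupied by $u$, we obtain~\eqref{block fe} with $\delta_\ell=(\delta/\abs{S})^\ell$. Theorem~\ref{abstract kesten} gives the first estimate. The second follows from it, with a smaller $c$, because a ball of radius $\rho$ has at most $(2\abs{S}+1)^\rho$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pressure intro}]
Take $E_0=E$. Then (H1) holds because $\Sigma$ is mixing, and (H2) holds because the extension is transitive. For each vertex $a$ fix a point $z_a\in\Sigma$ starting at $a$. Consider the law on the loops $w$ of length $n$ at $a$ which is proportional to $e^{S_n\varphi(wz_a)}$. It satisfies~\eqref{block fe} with $\delta_\ell=e^{-b_\ell}\abs{E}^{-\ell}$. Hence, summing over such loops,
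$$ \sum_{w\colon\psi(w)=e}e^{S_n\varphi(wz_a)}\le(1-\kappa)^{\lfloor n/r\rfloor}\sum_{w}e^{S_n\varphi(wz_a)} . $$
By the uniform continuity of $\varphi$, replacing $wz_a$ with the periodic point $www\ldots$ changes $S_n\varphi$ by $o(n)$, uniformly in $w$. The pressure of a mixing subshift of finite type is the growth rate of its weighted periodic points. Summing over $a$, we get $P(\varphi,\psi)\le P(\varphi)+\frac1r\log(1-\kappa)$.
\end{proof}

\section{Tolerant stationary sequences}\label{stationary}

Let $\Omega:=G^\Z$, with coordinates $X_j(\omega)=\omega_j$ and shift $(\sigma\omega)_j=\omega_{j+1}$. Let $\Bcal^-$ and $\Bcal^+$ be the $\sigma$-algebras generated by the coordinates $j\le0$ and $j\ge1$, respectively. We write $S:=\supp\mu$ and denote by $S^r\subset G$ the set of products of exactly $r$ elements of $S$. Throughout this section $\Pp$ is shift invariant and $\mu$-tolerant.

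Tolerance will be used in the following form. Each $R_j$ preserves absolute continuity, so $R_1\cdots R_r\Pp\ll\Pp$. By Fubini's theorem we obtain:
\begin{enumerate}
\item[(R)] If a Borel set has full measure, then for $\Pp$-a.e. $\omega$, all $r$ and $\mu^r$-a.e. $(x_1,\ldots,x_r)$, it contains the sequence obtained from $\omega$ by substituting $x_1,\ldots,x_r$ for $\omega_1,\ldots,\omega_r$.
\end{enumerate}
Note also that $\Pp$ remains invariant and tolerant when conditioned on a shift invariant event that is unaffected by changing finitely many coordinates.

For both parts of Theorem~\ref{stationary intro} the plan is the same. If the conclusion fails, there is an equivariant family of measures which can be read from the past and also from the future. This is incompatible with changing the coordinates in between.

\subsection{Non-amenable groups}

The following argument is a discrete analogue of Ledrappier's entropy method~\cite{Ledrappier}.

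\begin{proof}[Proof of Theorem~\ref{stationary intro} (1)]
The limit exists by the subadditive ergodic theorem. Suppose that it vanishes with positive probability. After conditioning, we may assume that it vanishes almost surely. Since balls grow at most exponentially and the steps are bounded, the Shannon entropy of $g_n$ is then $H(g_n)=o(n)$.

For $k\ge r$ let $I_{k,r}$ be the conditional mutual information of $g_k$ and $(X_1,\ldots,X_r)$ given $\Bcal^-$. Once $X_1,\ldots,X_j$ are known, $g_k$ and $X_{j+1}\cdots X_k$ determine each other. The chain rule and stationarity therefore give
$$ I_{k,r}=\sum_{j=0}^{r-1}I_{k-j,1}. $$
In particular $\sum_{k\le n}I_{k,1}=I_{n,n}\le H(g_n)$. Thus, for fixed $r$, the Ces\`aro averages of $I_{k,r}$ tend to zero.

Let $M$ be a compact metrizable $\Gamma$-space without invariant probability measures and fix $x_0\in M$. Along a subsequence, the families $\frac1n\sum_{k=1}^n\delta_{g_k(\omega)x_0}$ converge to a measurable family $\nu_\omega\in\Prob(M)$, in the sense that their integrals against each $f\in C(M)$ converge weakly in $L^2(\Pp)$. The limit is $\Bcal^+$-measurable and satisfies $\nu_\omega=\omega_1\nu_{\sigma\omega}$ almost surely.

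Let $\chi$ be the indicator function of a value of $(X_1,\ldots,X_r)$ and let $h$ be a bounded $\Bcal^-$-measurable function. By Pinsker's inequality,
$$ \big|\,\EE\big[f(g_kx_0)\,h\,(\chi-\EE[\chi\mid\Bcal^-])\big]\big|\le\norm{f}_\infty\norm{h}_\infty\sqrt{2I_{k,r}} . $$
Hence $\omega\mapsto\int f\,d\nu_\omega$ is orthogonal to all the functions $h\,(\chi-\EE[\chi\mid\Bcal^-])$. These span a dense subspace of the orthogonal complement of $L^2(\Bcal^-)$, so $\nu_\omega$ is also $\Bcal^-$-measurable modulo null sets.

Denote the two versions by $\nu^+$ and $\nu^-$. Almost surely $\nu^-_\omega=\omega_1\cdots\omega_r\,\nu^+_{\sigma^r\omega}$, and neither of the two measures depends on $\omega_1,\ldots,\omega_r$. By (R) there is $\omega$ such that
$$ \nu^-_\omega=w\,\nu^+_{\sigma^r\omega}\qquad\text{for all } r \text{ and all } w\in S^r . $$
For any $\alpha,\beta\in\Gamma$, the products $\alpha\beta$ and $\beta\alpha$ belong to a common $S^r$. Therefore $\nu^-_\omega$ is invariant under $[\Gamma,\Gamma]$. The abelian group $\Gamma/[\Gamma,\Gamma]$ then has a fixed point in the nonempty compact convex set of $[\Gamma,\Gamma]$-invariant probability measures, contrary to the choice of $M$.
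\end{proof}

\subsection{Products of a given length}

Let $G=\GL_d(\R)$. Property (R) only compares products with the same number of factors, so we need to know that a single set $S^r$ is rich enough.

\begin{lemma}\label{algebraic lemma}
Let $\mu$ be strongly irreducible and proximal. For every $N\in\N$ there is $r=r(N)$ with the following properties.
\begin{enumerate}
\item Given $v\in\R^d\setminus\{0\}$ and nonzero linear forms $f_1,\ldots,f_N$, there is $w\in S^r$ with $f_1(wv)\cdots f_N(wv)\ne0$.
\item If $N=2$, then given a subspace $U\subset\R^d$ of dimension at least two, an inner product on $U$ and a nonzero linear map $L\colon\R^d\to U$, there is $w\in S^r$ such that $Lw|_U$ is not a scalar multiple of an isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the semigroup generated by $S$. Its Zariski closure $\overline T$ in $\GL_d(\R)$ is a Lie group with finitely many connected components, see~\cite[Chapter 6]{BQ}. Let $G_0$ be the identity component and $\mathfrak g$ its Lie algebra. By strong irreducibility $G_0$ acts irreducibly. Hence $\mathfrak g$ is reductive, that is, $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$ with $\mathfrak z$ its center. Some power $h$ of a proximal element of $T$ lies in $G_0$. An element of $\mathfrak z$ commutes with $h$, so it has a real eigenvector, and by irreducibility it is scalar. Thus
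\begin{equation}\label{lie}
\mathfrak g\subset\R I+[\mathfrak g,\mathfrak g].
\end{equation}

Write $\hat g:=g^{\otimes N}$, let $\Acal_j$ be the linear span of $\{\hat w\colon w\in S^j\}$ and fix $s\in S$. Both $\hat s\Acal_j$ and $\Acal_j\hat s$ are contained in $\Acal_{j+1}$. Hence $\dim\Acal_j$ is nondecreasing, and there is $r$ such that $\hat s\Acal_j=\Acal_j\hat s=\Acal_{j+1}$ for all $j\ge r$. The space $\Acal:=\Acal_r\hat s^{-r}$ contains the identity, it contains $\Acal_j\hat s^{-j}$ for every $j\ge1$, and
$$ \Acal\,\Acal=\Acal_r\Acal_r\,\hat s^{-2r}\subset\Acal_{2r}\,\hat s^{-2r}=\Acal . $$
So $\Acal$ is a finite dimensional algebra, and $H:=\{g\colon\hat g\in\Acal\}$ is a Zariski closed subgroup of $\GL_d(\R)$ containing the scalars.

If $w,w'\in T$, then $ww'$ and $w'w$ lie in a common $S^j$, so the commutator $(ww's^{-j})(w'ws^{-j})^{-1}$ belongs to $H$. By Zariski density, $H$ contains all commutators of $\overline T$. In view of~\eqref{lie} it contains $G_0$. A homogeneous polynomial of degree $N$ in the entries of $g$ is a linear function of $\hat g$. We conclude that \emph{if such a polynomial vanishes on $S^r$, then it vanishes on $G_0s^r$}.

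The functions $g\mapsto f_i(gs^rv)$ are analytic on the connected manifold $G_0$, and by irreducibility none of them is identically zero. Neither is their product, which proves (1).

The condition that $Lw|_U$ be a multiple of an isometry (zero is allowed) is a system of homogeneous quadratic equations in $w$. Suppose that it holds on $S^r$. Then it holds on the closure of $\R\,G_0s^r$. This closure contains $g\pi g's^r$ for all $g,g'\in G_0$, where $\pi$ is the rank one projection obtained as the limit of the normalized powers of $h$. By irreducibility we may choose $g'$ with $\pi g's^rU\ne0$, and then $g$ with $Lg\pi\ne0$. The map $Lg\pi g's^r|_U$ has rank one while $\dim U\ge2$. This contradiction proves (2).
\end{proof}

\subsection{Simplicity of the top exponent}

We recall the invariance principle of Ledrappier~\cite{Ledrappier}, in the formulation given in~\cite{AV10}.

\begin{theorem}[Ledrappier]\label{invariance}
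Let $f$ be an invertible measure preserving transformation of a standard probability space. Let $B$ be a measurable function with values in $\GL_k(\R)$ such that $\log\norm{B^{\pm1}}$ are integrable and, at almost every point, all Lyapunov exponents of $B$ coincide. Let $\Bcal$ be a sub-$\sigma$-algebra such that $B$ is $\Bcal$-measurable, $f^{-1}\Bcal\subset\Bcal$ and the iterates of $\Bcal$ generate the whole $\sigma$-algebra. Then every measurable family of probability measures $\nu_\omega$ on the projective space of $\R^k$ with $B(\omega)\nu_\omega=\nu_{f\omega}$ a.e. is $\Bcal$-measurable modulo null sets.
\end{theorem}

We also use a lemma of Furstenberg, see~\cite[Section 3.2]{Zimmer}. The stabilizer in $\mathrm{PGL}_k(\R)$ of a probability measure on the projective space is either compact, or it permutes a finite nonempty family of nonzero proper subspaces.

For every $\omega\in\Omega$ define
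$$ W(\omega):=\{0\}\cup\Big\{v\colon\limsup_{n\to\infty}\tfrac1n\log\norm{A_nv}<\limsup_{n\to\infty}\tfrac1n\log\norm{A_n}\Big\}. $$
This is a proper subspace of $\R^d$, it depends only on the coordinates $j\ge1$, and $\omega_1W(\omega)=W(\sigma\omega)$ for all $\omega$. By Oseledets' theorem, its codimension is almost surely the multiplicity of the top exponent.

\begin{proof}[Proof of Theorem~\ref{stationary intro} (2)]
The codimension of $W$ is shift invariant and unaffected by changing finitely many coordinates. If the statement fails, we may thus assume, after conditioning, that it equals a constant $k\ge2$.

Let $U(\omega)$ be the Oseledets subspace of the top exponent, so that $\R^d=U(\omega)\oplus W(\omega)$. It consists of the vectors that are most contracted under backward iteration, so it is $\Bcal^-$-measurable. Let $p_\omega$ be the orthogonal projection onto $W(\omega)^\perp$, which we identify with $\R^d/W(\omega)$. The maps $p_\omega$ conjugate the restriction of the cocycle to $U$ with the quotient cocycle on $\R^d/W$. Both cocycles are integrable, and all their exponents equal $\lambda_1$.

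By the Krylov--Bogolyubov theorem for cocycles with compact fiber (see~\cite[Chapter 1]{Arnold}), there is a measurable family of probability measures $\nu^-_\omega$ on the projective spaces of $U(\omega)$ with $\omega_1\nu^-_\omega=\nu^-_{\sigma\omega}$. Put $\nu^+_\omega:=p_\omega\nu^-_\omega$.

We apply Theorem~\ref{invariance} twice. In a $\Bcal^-$-measurable orthonormal frame of $U$, the cocycle $\omega_0^{-1}\colon U(\omega)\to U(\sigma^{-1}\omega)$ over $\sigma^{-1}$ is $\Bcal^-$-measurable. Hence $\nu^-$ has a $\Bcal^-$-measurable version. In a $\Bcal^+$-measurable orthonormal frame of $W^\perp$, the quotient cocycle over $\sigma$ is $\Bcal^+$-measurable. Hence $\nu^+$ has a $\Bcal^+$-measurable version. With these versions, almost surely and for all $r$, the matrix $w=\omega_r\cdots\omega_1$ has the following property:
\begin{equation}\label{matching}
p_{\sigma^r\omega}\,w \ \text{ is injective on } U(\omega) \text{ and maps } \nu^-_\omega \text{ to } \nu^+_{\sigma^r\omega}.
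\end{equation}
None of the objects $U(\omega)$, $\nu^-_\omega$, $p_{\sigma^r\omega}$, $\nu^+_{\sigma^r\omega}$ depends on $\omega_1,\ldots,\omega_r$. By (R) we can fix $\omega$ such that, for every $r$, property~\eqref{matching} holds for $\mu^{\ast r}$-almost every matrix $w$.

Write $U=U(\omega)$. For each $r$ choose one such matrix $w_r$ and define the surjective linear map
$$ L_r:=\big(p_{\sigma^r\omega}\,w_r|_U\big)^{-1}p_{\sigma^r\omega}\colon\R^d\to U . $$
For $\mu^{\ast r}$-almost every $w$, the map $L_rw|_U$ is invertible and preserves $\nu^-_\omega$. Note that this measure does not depend on $r$.

If its stabilizer is compact, all these maps are multiples of isometries for some inner product on $U$. By continuity the same holds for every $w\in S^r$, which contradicts Lemma~\ref{algebraic lemma} (2) when $r=r(2)$.

Otherwise the stabilizer permutes nonzero proper subspaces $U_1,\ldots,U_N$ of $U$. Choose $v\in U_1\setminus\{0\}$ and nonzero linear forms $f_i$ on $U$ vanishing on $U_i$. Then $\prod_if_i(L_rwv)=0$ for almost every $w$, hence for every $w\in S^r$. The forms $f_i\circ L_r$ are nonzero, so this contradicts Lemma~\ref{algebraic lemma} (1) when $r=r(N)$.
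\end{proof}

\section{Products of dependent random matrices}\label{matrices}

Fix $\Kcal$, $\mu$ and $\delta$ as in Theorem~\ref{matrices intro}. In this section finite energy means $(\delta,\mu)$-finite energy, and $\Omega:=\Kcal^\Z$.

The inequality $\Pp\ge\delta R_j\Pp$ can be tested on a countable family of nonnegative continuous functions, and $R_j$ is weakly continuous. It follows that finite energy is preserved by taking marginals, convex combinations and weak limits. It also follows that, almost surely, the conditional law of $(X_{k+1},\ldots,X_n)$ given $(X_1,\ldots,X_k)$ has finite energy.

Let $Z$ be the compact space of flags $z=(x,\Pi)$, where $x$ is a line contained in a plane $\Pi\subset\R^d$. If $v$ spans $x$ and $v,v'$ is an orthonormal basis of $\Pi$, define
$$ D(g,z):=\frac{\norm{gv\wedge gv'}}{\norm{gv}^2}. $$
This is a positive continuous function and $D(gg',z)=D(g,g'z)\,D(g',z)$. Moreover, if two distinct lines $x,y$ span the plane $\Pi$, then
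\begin{equation}\label{two point}
\frac{\dist(gx,gy)}{\dist(x,y)}=D\big(g,(x,\Pi)\big)^{1/2}\,D\big(g,(y,\Pi)\big)^{1/2}.
\end{equation}
Consider the homeomorphism
$$ F\colon\Omega\times Z\to\Omega\times Z,\qquad F(\omega,z):=(\sigma\omega,\omega_1z). $$
The operators $R_j$ act on measures on $\Omega\times Z$ by resampling $\omega_j$, leaving $z$ and the other coordinates unchanged.

We proceed in three steps.

\subsection{First step: transversality}

\begin{lemma}\label{transversality}
Let $\Qq$ be an $F$-invariant probability measure such that $R_j\Qq\ll\Qq$ for all $j\ge1$. Then $x\not\subset W(\omega)$ for $\Qq$-almost every $(\omega,(x,\Pi))$.
\end{lemma}

\begin{proof}
The Borel set $\mathcal N:=\{x\subset W(\omega)\}$ satisfies $F^{-1}\mathcal N=\mathcal N$. For $k\ge0$ let $\Bcal_k$ be the $\sigma$-algebra generated by $z$ and the coordinates $j\le k$. Since $\Bcal_k=F^{-k}\Bcal_0$, the number
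$$ \norm{\ind_{\mathcal N}-\EE_\Qq[\ind_{\mathcal N}\mid\Bcal_k]}_{L^1(\Qq)} $$
does not depend on $k$. It tends to zero by the martingale convergence theorem. Hence $\mathcal N$ agrees $\Qq$-almost everywhere with a set $\mathcal N'\in\Bcal_0$.

Let $r=r(1)$ be given by Lemma~\ref{algebraic lemma}. The two sets also agree almost everywhere for $R_1\cdots R_r\Qq$, and $\mathcal N'$ is unaffected by changing $\omega_1,\ldots,\omega_r$. If $\Qq(\mathcal N')>0$, Fubini's theorem gives a point $(\omega,(x,\Pi))$ such that $wx\subset W(\sigma^r\omega)$ for $\mu^{\ast r}$-almost every $w$, hence for all $w\in S^r$. As $W(\sigma^r\omega)$ is a proper subspace, this contradicts Lemma~\ref{algebraic lemma} (1).
\end{proof}

\subsection{Second step: contraction at one scale}

We use the compactness argument of H. Furstenberg and Y. Kifer~\cite{FK}, letting the law of the sequence vary together with the initial point.

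\begin{proposition}\label{one scale}
There is $r\in\N$ such that $\EE\,[\log D(A_r,z)]\le-1$ for every $z\in Z$ and every law of finite energy on $\Kcal^r$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $r$ there are a flag $z_r$ and a law $\Pp_r$ of finite energy for which the expectation exceeds $-1$. Extend $\Pp_r$ to a law of finite energy on $\Omega$ by adding independent coordinates of law $\mu$, and let
$$ \Qq_r:=\frac1r\sum_{k=0}^{r-1}F^k_\ast(\Pp_r\times\delta_{z_r}). $$
The marginal of $\Qq_r$ on $\Omega$ is an average of shifts of $\Pp_r$, so it has finite energy. For $j\ge1$ and $k\ge0$ we have $R_jF^k_\ast=F^k_\ast R_{j+k}$, because $A_kz$ does not depend on $\omega_{j+k}$. Hence $\Qq_r\ge\delta R_j\Qq_r$ for $j\ge1$. Finally, by the cocycle identity,
$$ \int\log D(\omega_1,z)\,d\Qq_r>-\frac1r . $$

Let $\Qq$ be a weak limit point of $\{\Qq_r\}$. It is $F$-invariant, its marginal on $\Omega$ is shift invariant and has finite energy, $\Qq\ge\delta R_j\Qq$ for $j\ge1$, and
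\begin{equation}\label{nonnegative}
\int\log D(\omega_1,z)\,d\Qq\ge0 .
\end{equation}
By Theorem~\ref{stationary intro} (2), $\lambda_1>\lambda_2$ almost surely. By Lemma~\ref{transversality} and Oseledets' theorem, the line of the flag $z$ almost surely grows at the rate $\lambda_1$. Since areas grow at a rate at most $\lambda_1+\lambda_2$,
$$ \lim_{n\to\infty}\frac1n\log D(A_n,z)\le\lambda_2-\lambda_1<0\qquad\Qq\text{-a.e.} $$
By Birkhoff's theorem this contradicts~\eqref{nonnegative}.
\end{proof}

\subsection{Third step: exponential estimates}

Since Proposition~\ref{one scale} applies to the conditional law of each block given the preceding ones, we can iterate it as Le Page~\cite{LePage} does in the independent case. The constants $C$ and $c$ below depend only on $\Kcal,\mu,\delta$ and may change from line to line.

\begin{proof}[Proof of Theorem~\ref{matrices intro}]
Let $r$ be given by Proposition~\ref{one scale} and let $L:=r\max_{\Kcal\times Z}\abs{\log D}$. By Taylor's formula, for every $z$ and every law of finite energy,
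$$ \EE\,[D(A_r,z)^t]\le1-t+\tfrac12\,t^2L^2e^{tL}\le1-\tfrac t2 , $$
once $t\in(0,1]$ is fixed small enough. Conditioning on successive blocks of length $r$, we get
$$ \EE\,[D(A_n,z)^t]\le e^{tL}\left(1-\tfrac t2\right)^{\lfloor n/r\rfloor}. $$
Item (1) follows from~\eqref{two point} and the Cauchy--Schwarz inequality.

Let $e_1,\ldots,e_d$ be the canonical basis. Identifying vectors with the lines they span,
$$ \frac{s_2(A_n)}{s_1(A_n)}=\frac{\norm{\wedge^2A_n}}{\norm{A_n}^2}\le d\,\max_{i<j}\,\dist(A_ne_i,A_ne_j). $$
Thus (2) follows from (1) and Markov's inequality.

For (3), the function $\R v\mapsto\log(\norm{gv}/\norm{v})$ is Lipschitz with respect to $\dist$, with a constant $L'$ that is uniform in $g\in\Kcal$. For a unit vector $v$ this gives
$$ \big|\log\norm{A_nv}-\log\norm{A_ne_i}\big|\le L'\sum_{k=0}^{n-1}\dist(A_kv,A_ke_i). $$
Fix $j\ge0$. The terms with $k<j$ add up to at most $j$. Since $\dist\le\dist^t$, item (1) shows that the remaining ones add up to at most $1$, for all $i$, outside an event of probability $Ce^{-cj}$. As $\norm{A_n}\le\sqrt d\,\max_i\norm{A_ne_i}$, we obtain
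$$ \Pp\left\{\norm{A_nv}<d^{-1/2}e^{-L'(j+1)}\norm{A_n}\right\}\le Ce^{-cj}\qquad\text{for all } j\ge0, $$
which implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zariski intro}]
Fix $1\le i<d$ and let $\mu_i$ be the image of $\mu$ under $g\mapsto\wedge^ig$. By Zariski density $\mu_i$ is strongly irreducible, and by the theorem of Goldsheid and Margulis~\cite{GM} (see also~\cite[Chapter 6]{BQ}) it is proximal. The sequence $\{\wedge^iX_j\}$ takes values in the compact support of $\mu_i$ and has $(e^{-2b},\mu_i)$-finite energy. Since
$$ \frac{s_1(\wedge^iA_n)}{s_2(\wedge^iA_n)}=\frac{s_i(A_n)}{s_{i+1}(A_n)}, $$
the estimate follows from Theorem~\ref{matrices intro} (2). In the stationary case, letting $n\to\infty$ and using the Borel--Cantelli lemma gives $\lambda_i-\lambda_{i+1}\ge c$ almost surely.
\end{proof}

\end{document}
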